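\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{times}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\ind}{ind}

\newcommand{\G}{\Gamma}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Euler classes]{A short proof of Lorenz's theorem on Euler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lorenz determined when the Euler class of a finitely generated
abelian-by-finite group over a field has finite order, and he bounded
this order from below. We give a short, elementary proof of both results.
Finiteness of the order comes from Artin's relation among the permutation
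modules of a finite quotient. The converse and the lower bound both come from
one homomorphism, defined by filtering modules by word length.
For split crystallographic groups, this homomorphism detects the exact order.
\end{abstract}

\maketitle

\section*{Introduction}

The group algebra $k\G$ of a finitely generated abelian-by-finite group $\G$
over a field $k$ is noetherian. Its finitely generated modules therefore
have a Grothendieck group $G_0(k\G)$, with one relation for each short exact
sequence. The element $[k_\G]$ represented by the trivial module is called the
\emph{Euler class} of $\G$ over $k$. The purpose of this note is to give a
simple proof of the following result of Lorenz \cite{lorenz}.

\begin{thm}
The following hold for any finitely generated abelian-by-finite group $\G$
and any field $k$, of characteristic $p\ge 0$.
\begin{enumerate}
\item The order of $[k_\G]$ is finite precisely when all $p$-regular
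	elements of $\G$ have infinite centralizers in $\G$.
\item Suppose that $p>0$ and that $G$ is a finite $p$-subgroup of $\G$
	whose non-identity elements all have finite centralizers in $\G$.
	Then the order of $[k_\G]$ is a multiple of $|G|$.
\end{enumerate}
\end{thm}

Here an element is \emph{$p$-regular} if its order is finite and is not a
multiple of $p$, and $\infty$ counts as a multiple of every integer.
Over the rationals, part (a) had been deduced earlier by Kropholler and
Moselle from work of Brown and Moody; see the introduction of \cite{lorenz}.

Lorenz's proof, the only one known to us in this generality, treats the two
parts by different methods. For (a), it quotes a description of the entire
torsion subgroup of $G_0(k\G)$ as the kernel of a homological base change map,
and then computes the image of $[k_\G]$. For (b), it constructs a
\emph{stable restriction} map by means of stable module categories,
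integrals of Hopf algebras and a finiteness theorem for invariants.

The proof below uses only the Hilbert basis theorem, the transfer, and the
basic properties of Brauer characters. In particular, it needs no structure
theorem for $G_0(k\G)$, such as Moody's induction theorem \cite{moody},
and no homological algebra. In Section~\ref{S:suff}, we write a multiple of
$[k_\G]$ as a combination of classes induced from subgroups that map onto
$\bbZ$; such classes vanish. In Section~\ref{S:res}, we restrict a
$k\G$-module to a finite subgroup by cutting it off at a large word length.
Up to certain induced modules, the result does not depend on the cutoff.
The rest of the Theorem follows in Section~\ref{S:rest}, by taking a
character value for (a) and the dimension for (b).

Several ideas are borrowed. The vanishing of the Euler class for groups
mapping onto $\bbZ$ is a comment in \cite[5.1]{lorenz}, although it plays no
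part in the proof given there. Our restriction map is a relative analogue of
stable restriction, something Lorenz suggested looking for, and the final
dimension count in (b) is his. Applying induction theorems for finite groups
to Grothendieck groups is a method of Swan \cite{swan}; Farrell and Hsiang
\cite{FH} used it for finite quotients of infinite groups. Comparing good
filtrations through Rees modules is a standard technique for filtered rings.
Finally, Lemma~\ref{SS:graded} is related to a theorem of Bleher and Chinburg
\cite[Theorem 1.9]{BC}, by which the sections of high twists of a coherent
$G$-sheaf form free modules when $G$ acts freely on the support.
None of these results is assumed here.

\begin{notat}
We keep $\G$, $k$ and $p$ as in the Theorem, and we fix a free abelian normal
subgroup $A$ of finite index in $\G$. Both $\G$ and $\G/A$ act on $A$ by
conjugation; fixed points are indicated by a superscript. For $g\in\G$,
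the group $A^g$ is torsion-free and has finite index in the centralizer of
$g$. Thus
\begin{equation}\label{E:cent}
g \text{ has infinite centralizer in } \G \iff A^g\neq 1\ .
\end{equation}

For a finite group $G$, each $v\in G_0(kG)$ has a Brauer character $\chi_v$,
computed over an algebraic closure of $k$. This is a complex-valued function
on the $p$-regular elements of $G$; for $p=0$, it is the ordinary character.
The map $v\mapsto\chi_v$ is additive and injective, the trivial module has
character $1$, and a module induced from a subgroup $H$ has character
\begin{equation}\label{E:ind}
\chi_{\ind_H^G W}(g)=\frac{1}{|H|}
\sum_{\substack{y\in G\\ y^{-1}gy\in H}}\chi_W(y^{-1}gy)\ ;
\end{equation}
see \cite[Sections 7.2, 14.6 and Chapter 18]{serre}.
\end{notat}


\section{Proof of the Theorem, part (\textnormal{a}): sufficiency}
\label{S:suff}

\subsection{Subgroups with a fixed point} \label{SS:vanish}
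Induction from a subgroup of $\G$ is exact and preserves finite generation,
so it defines a map of Grothendieck groups.

\begin{lem}
Let $A\le\Delta\le\G$ with $A^\Delta\neq 1$, and let $W$ be a
finite-dimensional $k\Delta$-module. Then $[\ind_\Delta^\G W]=0$ in $G_0(k\G)$.
\end{lem}

\begin{proof}
The transfer $\Delta\to A$ sends each $a\in A^\Delta$ to $a^{[\Delta:A]}$.
Its image is therefore a non-trivial free abelian group, and so $\Delta$ maps
onto an infinite cyclic group $\langle z\rangle$. With diagonal actions,
$$
0\to k\langle z\rangle\otimes_k W \xrightarrow{\ z-1\ }
k\langle z\rangle\otimes_k W \to W\to 0
$$
is an exact sequence of finitely generated $k\Delta$-modules. Hence $[W]=0$
in $G_0(k\Delta)$, and we induce to $\G$.
\end{proof}

\subsection{Artin's relation} \label{SS:artin}
Suppose that all $p$-regular elements of $\G$ have infinite centralizers,
and put $Q=\G/A$. Then $A^q\neq 1$ for every $p$-regular $q=gA\in Q$.
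Indeed, if $g$ has infinite order, then $1\neq g^{|Q|}\in A^q$. Otherwise
$\langle g\rangle\cap A=1$, so $g$ has the same order as $q$ and
\eqref{E:cent} applies.

Let $\cC$ be the set of cyclic subgroups of $Q$ with a $p$-regular generator.
Applying Lemma~\ref{SS:vanish} to the preimage of $C\in\cC$, with $W=k$, we
see that the permutation module $k[Q/C]$ has class $0$ in $G_0(k\G)$.

Define integers $n_C$ $(C\in\cC)$, by downward recursion on $|C|$, so that
$\sum_{C\supseteq D}n_C=1$ for each $D\in\cC$. Then
\begin{equation}\label{E:artin}
|Q|\,[k_Q]=\sum_{C\in\cC}n_C\,|C|\,\bigl[k[Q/C]\bigr]
\qquad\text{in } G_0(kQ)\ ,
\end{equation}
because, by \eqref{E:ind}, the character of the right-hand side at a
$p$-regular $q$ equals
$$
\sum_{y\in Q}\ \sum_{C\supseteq\langle y^{-1}qy\rangle}n_C=|Q|\ .
$$
Inflating \eqref{E:artin} to $\G$ gives $|Q|\,[k_\G]=0$. Thus $[k_\G]$ has
finite order.


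\section{Restriction to finite subgroups} \label{S:res}

\noindent\emph{In this section, $G$ is a finite subgroup of $\G$. We write
$I$ for the subgroup of $G_0(kG)$ generated by the classes $[\ind_H^GW]$,
where $H\le G$ satisfies $A^H\neq 1$ and $W$ is a finite-dimensional
$kH$-module.}

\subsection{Graded modules} \label{SS:graded}
Choose a finite $G$-stable generating set $X$ of $A$ with $1\in X=X^{-1}$.
Let $t$ be an indeterminate fixed by $G$, and put
$$
B=k[\,xt \mid x\in X\,]\subseteq kA[t]\ .
$$
This is a commutative noetherian algebra containing $t$, graded by the degree
in $t$. By a \emph{$(B,G)$-module} we mean a finitely generated graded
$B$-module $L=\bigoplus_{d\ge0}L_d$ with a $k$-linear, degree-preserving
$G$-action such that $g(bu)=g(b)g(u)$ for $g\in G$, $b\in B$, $u\in L$.
Each $L_d$ is then a finite-dimensional $kG$-module.

\begin{lem}
If a $(B,G)$-module $L$ is annihilated by a power of $t$, then $[L_d]\in I$
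for all large $d$.
\end{lem}

\begin{proof}
The conclusion is preserved under extensions. By noetherian induction, it
therefore suffices to find, when $L\neq0$, a non-zero $(B,G)$-submodule of $L$
that satisfies it. For $Y\subseteq X$, consider the graded $B$-submodule
$$
L(Y)=\{u\in L \mid (xt)u=0 \text{ for all } x\in X\setminus Y\}\ .
$$
We have $L(X)=L$ and $gL(Y)=L(g(Y))$ for $g\in G$. Choose $Y$ minimal such
that $N=L(Y)$ is non-zero.

If $Y$ is empty, then $N$ is $G$-stable, finitely generated, and annihilated
by all $xt$. So $N_d=0$ for large $d$, and $N$ is the desired submodule.

Otherwise, put $a=\prod_{y\in Y}y\in A$ and $b=at^{|Y|}\in B$. For $y\in Y$,
the kernel of $yt$ on $N$ is $L(Y\setminus\{y\})=0$. Hence $b$ acts
injectively on $N$. Since $t$ acts nilpotently, it follows that $a\neq1$.
The stabilizer $H$ of the set $Y$ in $G$ fixes $a$, and so $A^H\neq 1$.

If $g\in G\setminus H$, then some $y\in Y$ lies outside $g(Y)$, and so $b$
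annihilates $gN$. Therefore $N\cap\sum_{g\notin H}gN=0$. Translating this
equation by $G$ shows that the sum $\sum_{gH\in G/H}gN$ is direct. This sum
is the desired submodule, because its component of degree $d$ is
$\ind_H^GN_d$.
\end{proof}

\subsection{The restriction map} \label{SS:theta}
The lemma allows us to extend restriction, modulo $I$, from
finite-dimensional $k\G$-modules to finitely generated ones.

\begin{prop}
There is a homomorphism $\theta\colon G_0(k\G)\to G_0(kG)/I$ such that
$\theta[M]=[M|_G]+I$ whenever $\dim_kM<\infty$.
\end{prop}

\begin{proof}
Let $M$ be a finitely generated $k\G$-module. A \emph{good filtration} of $M$
is a chain $F_0\subseteq F_1\subseteq\cdots$ of $G$-stable subspaces with
union $M$ such that $F=\bigoplus_d F_dt^d$ is a finitely generated
$B$-submodule of $M[t]$. Good filtrations exist: since $[\G:A]$ is finite,
$M$ is generated over $kA$ by a finite-dimensional $G$-stable subspace $V$,
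and we may take $F=BV$.

Any two good filtrations $F$ and $F'$ of $M$ satisfy
\begin{equation}\label{E:compare}
[F_d]\equiv[F'_d] \pmod I\qquad\text{for all large } d\ .
\end{equation}
To prove this, we may assume $F\subseteq F'$, by comparing both with $F+F'$.
Since $\bigcup_dF_d=M$, each of the finitely many homogeneous generators of
$F'$ is carried into $F$ by a power of $t$. So Lemma~\ref{SS:graded} applies
to $F'/F$ and gives \eqref{E:compare}.

In particular, we may take $F'_d=F_{d+1}$; this filtration is good because
$F'\simeq tF'\subseteq F$ and $B$ is noetherian. Thus $[F_d]+I$ is constant
for large $d$. We define $\theta[M]$ to be this constant, which is
independent of $F$ by \eqref{E:compare}.

Given an exact sequence $0\to M'\to M\xrightarrow{\pi} M''\to0$, the
filtrations $F_d\cap M'$ of $M'$ and $\pi(F_d)$ of $M''$ correspond to a
submodule and a quotient of $F$, so they are good. The equation
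$[F_d]=[F_d\cap M']+[\pi(F_d)]$ now shows that $\theta$ is additive. Finally,
if $\dim_kM<\infty$, then $F_d=M$ for large $d$.
\end{proof}


\section{Proof of the Theorem, concluded} \label{S:rest}

\subsection{Part (a): necessity}
Let $g\in\G$ be $p$-regular with finite centralizer, and take
$G=\langle g\rangle$ in Section~\ref{S:res}. By \eqref{E:cent}, no subgroup
$H\le G$ with $A^H\neq1$ contains $g$. As $G$ is abelian, \eqref{E:ind} shows
that $v\mapsto\chi_v(g)$ vanishes on $I$. Composing with $\theta$, we obtain
a homomorphism $G_0(k\G)\to(\bbC,+)$ with $[k_\G]\mapsto1$. Hence $[k_\G]$
has infinite order.

\subsection{Part (b)}
Let $G$ be as in (b). By \eqref{E:cent}, we have $A^H=1$ for every subgroup
$H\neq1$ of $G$, so all elements of $I$ have dimension divisible by $|G|$.
Composing the dimension with $\theta$, we obtain a homomorphism
$G_0(k\G)\to\bbZ/|G|\bbZ$ with $[k_\G]\mapsto1$. Hence the order of $[k_\G]$
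is a multiple of $|G|$, and the Theorem is proved. \qed


\section{Further comments and examples} \label{S:comments}

\subsection{An upper bound}
The argument in \ref{SS:artin} shows slightly more than was claimed:
if the order of $[k_\G]$ is finite, then it divides $[\G:A]$.

\subsection{Split groups} \label{SS:split}
Lorenz raised the problem of sharpening part (b). For semidirect products,
the proof above already gives the exact order.

\begin{cor}
If $\G=A\rtimes G$, then $[k_\G]$ has the same order as $[k_G]+I$ in
$G_0(kG)/I$. If moreover $A\neq1$, $p>0$ and $G$ is a $p$-group, this order
is the least size of a $G$-orbit in $A\setminus\{1\}$.
\end{cor}

\begin{proof}
Inflation from $G$ to $\G$ takes $\ind_H^GW$ to $\ind_{AH}^\G W$, and so it
annihilates $I$ by Lemma~\ref{SS:vanish}. The resulting map
$G_0(kG)/I\to G_0(k\G)$ sends $[k_G]+I$ to $[k_\G]$ and has $\theta$ as a left
inverse. This proves the first assertion. For a $p$-group $G$, the dimension
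identifies $G_0(kG)$ with $\bbZ$. Then $I$ is generated by the indices
$[G:H]$ with $A^H\neq1$. These are powers of $p$, so the least of them
generates $I$.
\end{proof}

\subsection{Examples}
The corollary recovers the orders that are computed in \cite[5.3.3]{lorenz}
from cellular chain complexes of wallpaper patterns. For type $p4m$ and
$p=2$, the group $G$ is the symmetry group of a square. Its smallest orbit
on non-zero lattice points has size $4$, so $[k_\G]$ has order $4$. For types
$p3m1$ and $p31m$ and $p=3$, the group $G$ is dihedral of order $6$, and
$G_0(kG)$ is free on the trivial class $[k]$ and the sign class $[k^-]$.
Inducing from a reflection subgroup gives the generators $2[k]+[k^-]$ and
$[k]+2[k^-]$ of $I$, so $[k_\G]$ has order $3$.

Finally, let $p=2$ and $\G=\bbZ^3\rtimes G$, where $G$ consists of the four
diagonal sign matrices of determinant $1$. All centralizers in $\G$ are
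infinite, so part (b) gives no information. By the corollary, $[k_\G]$ has
order $2$.


\end{document}
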